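\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Weierstrass points of the Hurwitz curve for the morphism of lines, via the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Weierstrass points for the morphism of lines of the smooth Hurwitz curve $\cH_n:\,XY^n+YZ^n+X^nZ=0$ over $\F_p$ were determined by Arakelian, Borges and Speziali. A short elementary proof of their theorem, valid in every characteristic $p$, is given here. Both the points and their orders of contact are read off from the binomial expansion of the equation along a tangent line. The group $\Aut(\cH_n)$, for $n\neq 3,p^r$, is then recovered.
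\end{abstract}

\section{Introduction}

The inflection points of a smooth plane curve control much of its geometry. The standard example is the complex Klein quartic, whose $168$ automorphisms can be seen through their action on its $24$ flexes. This quartic is the first of the Hurwitz curves
$$\cH_n:\, XY^n+YZ^n+X^nZ=0,\qquad n\geq 3,$$
which are smooth in every characteristic not dividing $n^2-n+1$. Over $\mathbb{C}$ and for $n>3$, Harui \cite[Proposition 3.5]{Ha} obtained $\Aut(\cH_n)$ from Kato's result that exactly three points have tangent contact of order $n$. Over finite fields, the maximality of $\cH_n$ was characterized in \cite{AKT}, and its automorphisms for $n=p^r+1$ were found in \cite{DC}.

In characteristic $p$, Arakelian, Borges and Speziali \cite[Theorem 3.6]{ABS} listed the Weierstrass points of $\cH_n$ for the morphism of lines, that is, the points where the tangent has higher contact than at a general point. They also gave the order of contact at each of them. Their proof, the only one known to us, goes through the ramification divisor of St\"ohr and Voloch. It computes the divisor of $dx$ in three cases, a Hasse derivative in four cases, and the discriminant of a cubic. The orders of contact are then deduced by counting points and comparing their weights with the degree of the ramification divisor.

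The purpose of this note is to prove the same theorem without any of these steps. We restrict the equation of $\cH_n$ to the tangent line at a point and look at the first coefficients $c_2,c_3,\ldots$ of the resulting polynomial. If $p\mid n$, the answer is visible at once. If $p\nmid n$, the main observation is that a combination of $c_2$ and $c_3$ is a constant times $(\lambda^2+\lambda+1)^2$, where $\lambda=y/x^n$. Contact of order greater than $3$ off the coordinate triangle therefore forces $\lambda$ to be a cube root of unity. At such a point, a symmetry of order three removes every term of degree $k\not\equiv 2 \pmod 3$. This explains why the order $5$ occurs in the theorem and the order $4$ does not.

The statement of Theorem \ref{main}, the parameters $\lambda$ and $\mu$, and the cubic $g$ with its factorization in the exceptional case all come from \cite{ABS}. Computing intersection numbers by restriction to a line is classical. Our contribution is the argument based on Lemmas \ref{square} and \ref{cube}. We also correct a small slip in the original statement for $n=p^r$ (Remark \ref{slip}).

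\subsection{Notation}
The following conventions are in force in all sections.
\begin{itemize}
\item $\kk$ is an algebraic closure of the prime field $\F_p$
\item $n\geq 3$ is an integer, and $N:=n^2-n+1$ is not divisible by $p$
\item $F:=XY^n+YZ^n+X^nZ$, and $\cH_n$ is the smooth curve $F=0$ over $\kk$
\item $j(P)$ is the order of contact (intersection multiplicity) at $P$ between $\cH_n$ and its tangent line there
\item $\Omega$ consists of $P_1=(1:0:0)$, $P_2=(0:1:0)$ and $P_3=(0:0:1)$.
\end{itemize}

\section{Preliminaries}

Let $(0,1,\epsilon)$ be the order sequence of $\cH_n$ for the morphism of lines, and let $R$ be the ramification divisor. By \cite[Section 1]{SV}, $\epsilon$ is the value of $j(P)$ at all but finitely many points, and
\begin{equation}\label{supp}
\supp(R)=\{P\in\cH_n \mid j(P)>\epsilon\}.
\end{equation}
We use this only to translate the theorem into a statement about $j$.

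To compute $j$, let $\mathbf{a}\in\kk^3$ represent $P\in\cH_n$, and let $\mathbf{b}\in\kk^3$ be linearly independent of $\mathbf{a}$. The line $\mathbf{a}+s\mathbf{b}$ meets $\cH_n$ at $P$ with multiplicity $\operatorname{ord}_{s=0}F(\mathbf{a}+s\mathbf{b})$. If this order is at least $2$, then the line is the tangent and the order is $j(P)$.

For example, $F(X,Y,0)=XY^n$. By cyclic symmetry, the three coordinate lines cut out the divisors
\begin{equation}\label{triangle}
nP_1+P_2,\qquad nP_2+P_3,\qquad nP_3+P_1.
\end{equation}
Thus $j=n$ on $\Omega$, and every other point of $\cH_n$ has the form $P=(t:\lambda t^n:1)$ with $t\lambda\neq0$. We call $\lambda$ the \emph{parameter} of $P$. The equation $F(P)=0$ reads
\begin{equation}\label{fibre}
t^N=-(\lambda+1)\lambda^{-n}.
\end{equation}
Hence the parameters are the elements $\lambda\neq 0,-1$ of $\kk$, and each belongs to exactly $N$ points. Dividing $X$ by $t$ and $Y$ by $\lambda t^n$ moves $P$ to $(1:1:1)$ and turns the equation of the curve into
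\begin{equation}\label{Flambda}
F_\lambda:=-(\lambda+1)XY^n+\lambda YZ^n+X^nZ=0.
\end{equation}

Part of the result in \cite{ABS} is written in terms of a second parameter, $\mu=xy^{n-1}$. The next lemma converts one description into the other.

\begin{lem}\label{convert}
Let $q>1$ be a power of $p$. The points of $\cH_n\setminus\Omega$ whose parameter satisfies $\lambda^{q+1}+\lambda+1=0$ form the set
$$\cW_q:=\{(\mu:y^n:y^{n-1}) \mid y^N=\mu^{n-q-1} \text{ and } \mu^{q+1}+\mu+1=0\}.$$
\end{lem}
\begin{proof}
For $xy\neq0$ and $\mu=xy^{n-1}$, the point $(x:y:1)=(\mu:y^n:y^{n-1})$ lies on $\cH_n$ if and only if $-(\mu+1)y^N=\mu^n$. In that case $\mu=-(\lambda+1)/\lambda$ by \eqref{fibre}, so
$$\lambda^{q+1}(\mu^{q+1}+\mu+1)=(\lambda+1)^{q+1}-\lambda^q=\lambda^{q+1}+\lambda+1.$$
It remains to substitute $-(\mu+1)=\mu^{q+1}$ in the equation for $y$.
\end{proof}

\section{Tangent lines and Weierstrass points}

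In the three lemmas below, $P$ is a point of $\cH_n\setminus\Omega$ with parameter $\lambda$. Put
$$u=n+(n-1)\lambda,\qquad v=n-1-\lambda,\qquad w=-(\lambda+1)v.$$
These satisfy
\begin{equation}\label{uvw}
u+(n-1)v=N,\qquad v-nu=-N(\lambda+1),\qquad u+w=\lambda^2+\lambda+1.
\end{equation}

\begin{lem}\label{tangent}
The number $j(P)$ is the order at $s=0$ of
\begin{equation}\label{phi}
\varphi(s)=\sum_k c_ks^k:=(1+us)^n+\lambda(1+vs)-(\lambda+1)(1+us)(1+vs)^n.
\end{equation}
\end{lem}
\begin{proof}
We have $\varphi(s)=F_\lambda(1+us,1+vs,1)$, and $(u,v)\neq(0,0)$ by the first relation in \eqref{uvw}. Moreover, $c_0=0$ and $c_1=(n-1-\lambda)u-(n+(n-1)\lambda)v=0$.
\end{proof}

By the binomial theorem,
\begin{equation}\label{c2c3}
c_2=\binom n2(u^2+vw)+nuw,\qquad c_3=\binom n3(u^3+v^2w)+\binom n2uvw.
\end{equation}
The first of these coefficients produces the cubic of \cite{ABS},
\begin{equation}\label{g}
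\begin{split}
g(T)&:=(n-1)T^3+(n^3-3n^2+6n-2)T^2+(n^3-3n^2+3n+1)T-(n-1)\\
&\phantom{:}=(n-1)(T^3+3T^2-1)+\big((n-1)^3+2\big)T(T+1).
\end{split}
\end{equation}

\begin{lem}\label{square}
We have $2c_2=n\,g(\lambda)$ and
\begin{equation}\label{key}
(n-1)(u+v)c_2-3c_3=\binom n2N(\lambda^2+\lambda+1)^2.
\end{equation}
In particular, if $p\nmid\binom n2$ and $j(P)>3$, then $\lambda^2+\lambda+1=0$.
\end{lem}
\begin{proof}
We treat $\lambda$ as an indeterminate and compute in $\Z[\lambda]$, so that the identities hold for every $p$. By \eqref{c2c3}, $2c_2=nA$ and $3c_3=\binom n2B$, where
$$A=(n-1)(u^2+vw)+2uw,\qquad B=(n-2)(u^3+v^2w)+3uvw.$$
Inserting the values of $u,v,w$ gives
$$A=(n-1)\big((n-1)\lambda+n\big)^2+(\lambda+1)(\lambda-n+1)\big((n-1)\lambda+n^2+1\big)=g(\lambda).$$
By \eqref{uvw}, we have $v(v-nu)=Nw$, and so
\begin{align*}
(u+v)A-B&=(u^2+2uw)\big(u+(n-1)v\big)+vw(v-nu)\\
&=N(u^2+2uw+w^2)=N(\lambda^2+\lambda+1)^2.
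\end{align*}
Multiplying by $\binom n2$ gives \eqref{key}. The last claim follows because $j(P)>3$ means $c_2=c_3=0$.
\end{proof}

\begin{lem}\label{cube}
Suppose that $p\nmid 6n(n-1)$ and $\lambda^2+\lambda+1=0$. Then $j(P)=5$ if $n=1-2\lambda$ in $\kk$, and $j(P)=2$ otherwise.
\end{lem}
\begin{proof}
Here $\lambda$ is a primitive cube root of unity, and $F_\lambda=X^nZ+\lambda YZ^n+\lambda^2XY^n$. Let $\psi(s)=(1+\lambda^2s)^n(1+s)=\sum_k b_ks^k$. Then
$$F_\lambda(1+\lambda^2s,\,1+\lambda s,\,1+s)=\psi(s)+\lambda\psi(\lambda s)+\lambda^2\psi(\lambda^2s)=3(b_2s^2+b_5s^5+\cdots),$$
since $1+\lambda^{k+1}+\lambda^{2(k+1)}=0$ unless $k\equiv2\pmod 3$. So this line is the tangent, and $j(P)$ is the order of the right-hand side. From $b_k=\lambda^{2k}\big(\binom nk+\lambda\binom n{k-1}\big)$ we get
$$2b_2=\lambda n(n-1+2\lambda),\qquad 5b_5=\lambda\binom n4(n-4+5\lambda).$$
Thus $b_2=0$ if and only if $n=1-2\lambda$. In that case, none of
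$$n,\qquad n-1,\qquad n-2=\lambda(\lambda-1),\qquad n-3=2\lambda^2,\qquad n-4+5\lambda=3(\lambda-1)$$
vanishes in $\kk$, and hence $b_5\neq0$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{ABS}}]\label{main}
Let $\cW:=\supp(R)\setminus\Omega$. Then $\supp(R)=\Omega\cup\cW$, unless $n$ is a power of $p$, in which case $\supp(R)=\cW$. The set $\cW$ and the orders of its points are the following.
\begin{enumerate}[\rm(1)]
\item If $n=qm$, where $q=p^r>1$ and $p\nmid m$, then $\epsilon=q$, $\cW=\cW_q$, and $j=q+1$ on $\cW$.
\item If $p\nmid n$, then $\epsilon=2$, and one of the following cases occurs.
\begin{enumerate}[\rm(i)]
\item Either $p=2$ and $n\equiv1\pmod 4$, or $p>2$ and $p\mid n-1$. Then $\cW=\emptyset$.
\item $p=2$ and $n\equiv 3\pmod 4$. Then $\cW=\cW_2$, and $j=3$ on $\cW$.
\item $p>2$ and $p\nmid n-1$. Then
\begin{equation}\label{W}
\cW=\{(t:\lambda t^n:1)\mid t^N=-(\lambda+1)\lambda^{-n}\text{ and }g(\lambda)=0\}.
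\end{equation}
If $p\nmid n^2-4n+7$, then $j=3$ on $\cW$. If $p\mid n^2-4n+7$, then $j=5$ on $\cW$, and the condition on $t$ becomes $t^N=\lambda^{2(n+1)}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Let $P\in\cH_n\setminus\Omega$ have parameter $\lambda$. We compute $j(P)$ from Lemma \ref{tangent}. This determines $\epsilon$, and then $\cW$ by \eqref{supp}.

\begin{enumerate}[\rm(1)]
\item Case $p\mid n$. Here $u=-\lambda$ and $v=-(\lambda+1)$. For $a\in\kk$ we have $(1+as)^n=(1+a^qs^q)^m\equiv1+ma^qs^q \pmod{s^{q+2}}$, so \eqref{phi} becomes
$$\varphi(s)\equiv m(\lambda^{q+1}+\lambda+1)s^q-m\lambda(\lambda+1)^{q+1}s^{q+1}\pmod{s^{q+2}}.$$
The last coefficient is nonzero. Thus $j(P)=q+1$ if $\lambda^{q+1}+\lambda+1=0$, and $j(P)=q$ otherwise. Now apply Lemma \ref{convert}.

\item Case $p\nmid n$. Note that $p$ divides $\binom n2$ in (i), but not in (ii) or (iii).
\begin{enumerate}[\rm(i)]
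\item Here $n=1$ in $\kk$, so $u=1$ and $w=\lambda(\lambda+1)$. By \eqref{c2c3}, $c_2=\lambda(\lambda+1)\neq0$, and so $j(P)=2$.

\item Here $u=1$, $v=\lambda$ and $w=\lambda(\lambda+1)$, so $c_2=\lambda^3+\lambda+1$. If $c_2=0$, then $\lambda^2+\lambda+1=\lambda^2(\lambda+1)\neq0$, and $j(P)=3$ by Lemma \ref{square}. Now apply Lemma \ref{convert} with $q=2$.

\item Since $2c_2=n\,g(\lambda)$, we have $j(P)>2$ exactly when $g(\lambda)=0$. As $g(-1)=-g(0)=n-1\neq0$, every root of $g$ is a parameter, and \eqref{fibre} gives \eqref{W}.

Since $3$ divides $n(n-1)N$ for every $n$, we have $p\neq3$, and Lemma \ref{cube} is available. Put $\alpha=(1-n)/2\in\kk$, so that
$$4(\alpha^2+\alpha+1)=n^2-4n+7.$$
If $j(P)>3$, then $\lambda^2+\lambda+1=0$ by Lemma \ref{square} and $\lambda=\alpha$ by Lemma \ref{cube}, whence $p\mid n^2-4n+7$. So $j=3$ on $\cW$ when $p\nmid n^2-4n+7$.

If $p\mid n^2-4n+7$, then $\alpha^2+\alpha+1=0$. Substituting $n-1=-2\alpha$ in \eqref{g} gives
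$$g(T)=-2\alpha(T^3+3T^2-1)-6T(T+1)=-2\alpha(T-\alpha)^3.$$
Every point of $\cW$ thus has parameter $\alpha$, and $j=5$ on $\cW$ by Lemma \ref{cube}. Also, $-(\alpha+1)\alpha^{-n}=\alpha^{2(n+1)}$.
\end{enumerate}
\end{enumerate}

Finally, $j=n$ on $\Omega$, and the values of $\epsilon$ just found satisfy $\epsilon<n$, except that $\epsilon=n$ when $n$ is a power of $p$.
\end{proof}

\begin{rem}\label{slip}
In the arXiv version of \cite[Theorem 3.6]{ABS}, the set $\Omega$ is included in $\supp(R)$ for all $n$. For $n=p^r$, the Hermitian case, one has $j(P_i)=n=\epsilon$, so these three points must be left out. All the other assertions of that theorem are contained in Theorem \ref{main}.
\end{rem}

\begin{cor}[{\cite[Corollary 3.7]{ABS}}]\label{omega}
If $n>3$ is not a power of $p$, then $\Omega=\{P\in\cH_n\mid j(P)=n\}$.
\end{cor}
\begin{proof}
Let $P\notin\Omega$. If $p\mid n$, then $j(P)\leq q+1<2q\leq n$. If $p\nmid n$, then $j(P)=n$ would require $n=5$ and a prime $p>3$ dividing $n^2-4n+7=12$.
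\end{proof}

\section{An application: the automorphisms of $\cH_n$}

For completeness, we recall how Corollary \ref{omega} yields the automorphism group outside the Klein and Hermitian cases. The deduction is essentially that of \cite[Theorem 4.2]{ABS}; see also \cite[Proposition 3.5]{Ha}. It uses the fact that every automorphism of a smooth plane curve of degree at least $4$ is induced by an element of $\mathrm{PGL}(3,\kk)$ \cite{Ch}. Fix $\xi\in\kk^{\times}$ of order $N$, and set
$$\sigma(X:Y:Z)=(\xi X:\xi^nY:Z),\qquad \rho(X:Y:Z)=(Y:Z:X).$$

\begin{thm}
If $n>3$ is not a power of $p$, then $\Aut(\cH_n)=\langle\sigma\rangle\rtimes\langle\rho\rangle\cong C_N\rtimes C_3$, with $\rho\sigma\rho^{-1}=\sigma^{n-1}$.
\end{thm}
\begin{proof}
An automorphism is linear, so it preserves $j$ and permutes $\Omega$ by Corollary \ref{omega}. It then permutes the tangent divisors \eqref{triangle}, so it acts on $\Omega$ as a power of the automorphism $\rho$. An automorphism fixing $\Omega$ pointwise has the form $(aX:bY:Z)$. Such a map preserves $\cH_n$ if and only if $ab^n=b=a^n$, that is, $b=a^n$ and $a^N=1$. Hence $\langle\sigma\rangle$ is the kernel of the action on $\Omega$, and $\langle\rho\rangle$ is a complement. Lastly, $\rho\sigma\rho^{-1}$ is the map $(\xi^{n-1}X:\xi^{-1}Y:Z)$, which equals $\sigma^{n-1}$ because $n(n-1)\equiv-1\pmod N$.
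\end{proof}

\end{document}
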